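\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, geometry, cite, hyperref}
\newcommand{\bd}{\boldsymbol}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}
\def\R{{\mathbb R}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\sc A Direct Galerkin Proof of Existence for the Regularized Interface
Problem in Fluid-Poroelastic Structure Interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuan, \v{C}ani\'{c} and Muha proved that the two-dimensional Navier-Stokes and
Biot equations, coupled directly across an interface that moves with a mollified
Biot displacement, have a finite-energy weak solution for a short time. Their
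construction adds a viscoelastic plate, splits the enlarged system in time, and
takes two successive limits. We give a short, self-contained proof of the same
theorem, for poroelastic and for poroviscoelastic media, by means of
\emph{one system of ordinary differential equations and one limit}.

The geometry is a smooth function of the displacement in the $L^{2}$ topology,
and the Piola transform carries a fixed Hilbert space onto the space of test
functions. We can therefore apply the Galerkin method to the fully coupled
problem, with the motion of the domain among the unknowns. The approximate
velocities converge weakly at every time, and this yields all the strong
convergence that the nonlinear terms require. The only geometric hypothesis
is that the two initial Jacobians are positive.
\end{abstract}

\section{Introduction}

We consider a fluid-poroelastic structure interaction (FPSI) problem in which a
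planar poroelastic body is immersed in a viscous incompressible fluid. The body
obeys the Biot equations, the fluid obeys the Navier-Stokes equations, and the
curve between them moves with the body. A displacement of finite energy lies
only in $H^{1}$, so its trace need not describe a curve at all. For this reason,
Kuan, \v{C}ani\'{c} and Muha \cite{KCM} let the geometry follow a mollification
$\bd{\eta}^{\delta}$ of the displacement $\bd{\eta}$, and adjusted the weak
formulation so as to retain the energy balance. Their main result,
\cite[Theorem 4.1]{KCM}, is that for each $\delta > 0$ this problem has a
local-in-time solution, called a \textit{regularized interface weak solution}.

The proof in \cite{KCM} has two levels. First, a viscoelastic plate of thickness
$h$ is placed on the interface and the enlarged problem is solved by Lie operator
splitting. The limit in the time step requires a compactness theorem for
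functions on moving domains and a comparison of fluid velocities on consecutive
discrete domains. Second, the plate is removed by a new set of uniform estimates
and compactness arguments as $h \to 0$.

Our purpose is to prove the same theorem directly. Three observations make this
possible.
\begin{enumerate}
\item After mollification, every geometric coefficient depends smoothly on
$\bd{\eta} \in L^{2}$, and the kinetic energy bounds $\partial_{t}\bd{\eta}$ in
$L^{2}$. Controlling the geometry thus means keeping $\bd{\eta}(t)$ in one fixed
ball of $L^{2}$.
\item All interface conditions are imposed weakly, so the only constraint on
test functions that depends on $\bd{\eta}$ is incompressibility. The Piola
transform removes this dependence. With a Piola-transformed basis, the Galerkin
equations for the \emph{nonlinearly coupled} problem form a smooth second-order
system of ordinary differential equations.
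\item The energy estimate bounds the total variation in time of each Galerkin
moment. By Helly's theorem, a subsequence of the velocities converges weakly at
\emph{every} time. The nonlinear terms can then be handled by the compactness of
the mollifier, of a Sobolev embedding, and of a trace, all on fixed domains.
\end{enumerate}
The proof uses no plate, time discretization, fixed point argument, or
compactness theorem on moving domains. From \cite{KCM} we take the formulation of
the problem, but none of its results.

Section \ref{problem} describes the model and earlier work. Section \ref{weak}
gives the weak formulation and states the theorem. The proof occupies Section
\ref{approx}, where the approximate solutions are constructed, and Section
\ref{limit}, where they are shown to converge. Section \ref{conclusions} has
closing comments, and the Appendix contains an elementary fact about injectivity.

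\section{Problem description}\label{problem}

\subsection{The geometry of the problem}

The container, the reference Biot domain, the reference fluid domain and the
reference interface are the following subsets of $\R^{2}$:
\begin{equation*}
\Omega = \{|\bd{x}| < 2\}, \quad \Omega_{b} = \{|\bd{x}| < 1\}, \quad
\Omega_{f} = \{1 < |\bd{x}| < 2\}, \quad \Gamma = \{|\bd{x}| = 1\}.
\end{equation*}
We write $\Omega_{b}(t)$, $\Omega_{f}(t)$, $\Gamma(t)$ for their positions at
time $t$. The unknowns are the fluid velocity $\bd{u}$, the vector-valued Biot
displacement $\bd{\eta}$, and the pore pressure $p$. We put
$\bd{\xi} = \partial_{t}\bd{\eta}$ and denote the symmetric gradient by $\bd{D}$.

\subsection{The subproblems and the coupling conditions}

We recall the unregularized equations for orientation only. The theorem concerns
the weak formulation in Section \ref{weak}.

\medskip
\noindent \textbf{The Biot subproblem.} With $D/Dt$ denoting the derivative along
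the motion of the body,
\begin{gather*}
\rho_{b}\partial_{t}\bd{\xi} = \nabla \cdot S_{b} \ \text{ in } \Omega_{b}, \qquad
\frac{c_{0}}{\J}\frac{Dp}{Dt} + \alpha \nabla \cdot \bd{\xi} = \kappa \Delta p
\ \text{ in } \Omega_{b}(t), \\
S_{b} = 2\mu_{e}\bd{D}(\bd{\eta}) + \lambda_{e}(\nabla \cdot \bd{\eta})\bd{I}
+ 2\mu_{v}\bd{D}(\bd{\xi}) + \lambda_{v}(\nabla \cdot \bd{\xi})\bd{I}
- \alpha p \operatorname{cof}(\bd{I} + \nabla\bd{\eta}),
\end{gather*}
where $\J$ is the Jacobian of the deformation.

\medskip
\noindent \textbf{The fluid subproblem.} With the stress
$\bd{\sigma}_{f} = 2\nu\bd{D}(\bd{u}) - \pi\bd{I}$,
\begin{equation*}
\partial_{t}\bd{u} + (\bd{u} \cdot \nabla)\bd{u} = \nabla \cdot \bd{\sigma}_{f},
\quad \nabla \cdot \bd{u} = 0 \ \text{ in } \Omega_{f}(t), \qquad
\bd{u} = \bd{0} \ \text{ on } \partial\Omega.
\end{equation*}

\noindent \textbf{The coupling conditions.} The tractions of the two media agree
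on $\Gamma(t)$. If $\bd{n}$ is the unit normal leaving the fluid and $\bd{\tau}$
is a unit tangent, then also
\begin{equation*}
\bd{u} \cdot \bd{n} = (\bd{\xi} - \kappa\nabla p) \cdot \bd{n}, \qquad
\bd{\sigma}_{f}\bd{n} \cdot \bd{\tau} = \beta(\bd{\xi} - \bd{u}) \cdot \bd{\tau},
\qquad \bd{\sigma}_{f}\bd{n} \cdot \bd{n} = \tfrac{1}{2}|\bd{u}|^{2} - p.
\end{equation*}

Throughout, $\rho_{b}, c_{0}, \kappa, \nu, \mu_{e}, \lambda_{e} > 0$,
$\beta \ge 0$ and $\alpha \in \R$. The medium is either \textbf{poroelastic}
($\mu_{v} = \lambda_{v} = 0$) or \textbf{poroviscoelastic}
($\mu_{v}, \lambda_{v} > 0$).

\subsection{A discussion of past work}

On fixed domains, the Navier-Stokes/Biot system was analyzed by Cesmelioglu
\cite{Ces}, and strong solutions in the poroviscoelastic case were recently
obtained by Binz, Hieber and Roy \cite{BHR}. On moving domains, weak solutions of
regularized problems with a plate between the two media were constructed by
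operator splitting, in two dimensions by Kuan, \v{C}ani\'{c} and Muha
\cite{KCM23, KCM24} and in three dimensions by Brandt, \v{C}ani\'{c} and Muha
\cite{BCM}. The direct contact formulation, its energy structure, and the
existence theorem are due to \cite{KCM}, which contains the only earlier proof
that we know. That paper also notes that the kinetic energy controls the
mollified geometry and that the fluid test functions are decoupled from the
others. For elastic bodies in a fluid, finite-mode and regularized deformations
were used earlier in \cite{DEGL} and \cite{Boulakia}.

Our tools are classical. For the Navier-Stokes equations in a domain with
prescribed motion, the divergence-preserving change of variables appears in Inoue
and Wakimoto \cite{IW}, and Miyakawa and Teramoto \cite{MT} combined it with the
Galerkin method. Bases transported by the Piola transform were used for plates
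and shells by Chambolle, Desjardins, Esteban and Grandmont \cite{CDEG} and by
Lengeler and R\r{u}\v{z}i\v{c}ka \cite{LR}, who prescribe the geometry and then
find a fixed point. The construction closest to ours is that of
M\^{i}ndril\u{a} and Schwarzacher \cite{MS} for a Koiter shell. They find the
fixed point at the Galerkin level and then pass to the limit in the nonlinear
Galerkin solutions. Our compactness argument adapts that of Hopf \cite{Hopf},
together with the Ehrling-Lions inequality \cite[Chapter 1, Section 5]{Lions}.
What we contribute is to show that these tools suffice for the regularized
interface problem.

\section{The regularized interface weak formulation}\label{weak}

From now on, all unknowns are defined on the reference domains. We use the same
symbols for spaces of scalar and of vector-valued functions.

\subsection{Transformations between fixed and moving domains}

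Fix $\delta > 0$, a mollifier $\varphi_{\delta} \in C_{c}^{\infty}(\R^{2})$ at
scale $\delta$, and a linear extension operator $E$ that is bounded from
$L^{2}(\Omega_{b})$ to $L^{2}(\R^{2})$. The extension in
\cite[Definition 4.1]{KCM} is such an operator. For a vector field
$\bd{\psi} \in L^{2}(\Omega_{b})$, let
$\bd{\psi}^{\delta} = \varphi_{\delta} * E\bd{\psi}$. Let $L\bd{\psi}$ be the
harmonic function on $\Omega_{f}$ that equals $\bd{\psi}^{\delta}$ on $\Gamma$
and vanishes on $\partial\Omega$. The Cauchy-Schwarz inequality and the Schauder
estimate for the Dirichlet problem \cite[Chapter 6]{GT} give
\begin{equation}\label{smoothing}
\|\bd{\psi}^{\delta}\|_{C^{3}(\overline{\Omega}_{b})}
+ \|L\bd{\psi}\|_{C^{2}(\overline{\Omega}_{f})}
\le C_{\delta}\|\bd{\psi}\|_{L^{2}(\Omega_{b})}.
\end{equation}
In particular, \emph{both operators are compact from $L^{2}$ into $C^{1}$}.

The \textbf{regularized Lagrangian map} and the \textbf{Arbitrary
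Lagrangian-Eulerian (ALE) map} are
\begin{equation*}
\bd{\Phi}^{\eta}_{b} = \mathrm{id} + \bd{\eta}^{\delta}
\ \text{ on } \overline{\Omega}_{b}, \qquad
\bd{\Phi}^{\eta}_{f} = \mathrm{id} + L\bd{\eta}
\ \text{ on } \overline{\Omega}_{f}.
\end{equation*}
Since the geometry is always regularized, we omit $\delta$ from the superscripts.
The moving domains are $\Omega_{i}(t) = \bd{\Phi}^{\eta(t)}_{i}(\Omega_{i})$ for
$i \in \{b, f\}$, the interface is $\Gamma(t) = \bd{\Phi}^{\eta(t)}_{b}(\Gamma)$,
and the ALE velocity is $L\bd{\xi}$. Set
$\bd{F}^{\eta}_{i} = \nabla\bd{\Phi}^{\eta}_{i}$ and
$\J^{\eta}_{i} = \det\bd{F}^{\eta}_{i}$. We call $\bd{\eta}$
\textbf{nondegenerate} if $\J^{\eta}_{i} > 0$ on $\overline{\Omega}_{i}$ for
$i = b, f$. By Proposition \ref{injective} in the Appendix, both maps are then
diffeomorphisms up to the boundary, and the images of $\Omega_{b}$, $\Gamma$ and
$\Omega_{f}$ partition $\Omega$.

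For nondegenerate $\bd{\eta}$, put
$\nabla^{\eta}_{i}g = (\nabla g)(\bd{F}^{\eta}_{i})^{-1}$. For a vector field
$\bd{v}$, the trace and the symmetric part of $\nabla^{\eta}_{i}\bd{v}$ are
denoted by $\nabla^{\eta}_{i} \cdot \bd{v}$ and $\bd{D}^{\eta}_{i}(\bd{v})$. The
rows of $\operatorname{cof}\bd{F}^{\eta}_{i}$ are divergence-free, which gives
the \textbf{Piola identity}
\begin{equation}\label{piola}
\J^{\eta}_{i}\,\nabla^{\eta}_{i} \cdot \bd{v}
= \nabla \cdot \big(\J^{\eta}_{i}(\bd{F}^{\eta}_{i})^{-1}\bd{v}\big),
\qquad \bd{v} \in H^{1}(\Omega_{i}).
\end{equation}
At $\bd{x} = (x_{1}, x_{2}) \in \Gamma$, the rescaled tangent, the arc length
element, and the rescaled normal leaving the Biot domain are
\begin{equation*}
\bd{\tau}^{\eta} = \bd{F}^{\eta}_{b}\,(-x_{2}, x_{1})^{t}, \qquad
\mathcal{S}^{\eta} = |\bd{\tau}^{\eta}|, \qquad
\bd{n}^{\eta}_{b} = (\tau^{\eta}_{2}, -\tau^{\eta}_{1})^{t}
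= \J^{\eta}_{b}(\bd{F}^{\eta}_{b})^{-t}\bd{x}.
\end{equation*}
We fix either of the two orientations $\bd{n}^{\eta} = \pm\bd{n}^{\eta}_{b}$; see
Remark \ref{conventions}.

\subsection{Definition of a regularized interface weak solution}

We group the unknowns as $U = (\bd{u}, \bd{\xi}, p)$ and the test functions as
$W = (\bd{v}, \bd{\psi}, r)$. We use the Hilbert spaces $Q \subset V \subset H$
given by
\begin{gather*}
H = L^{2}(\Omega_{f}) \times L^{2}(\Omega_{b}) \times L^{2}(\Omega_{b}), \qquad
Q = H^{1}(\Omega_{f}) \times H^{1}(\Omega_{b}) \times H^{1}(\Omega_{b}), \\
V = \begin{cases}
H^{1}(\Omega_{f}) \times L^{2}(\Omega_{b}) \times H^{1}(\Omega_{b})
& \text{in the poroelastic case}, \\
Q & \text{in the poroviscoelastic case},
\end{cases}
\end{gather*}
and the constrained spaces
\begin{equation*}
V^{\eta}_{f} = \{\bd{v} \in H^{1}(\Omega_{f}) : \nabla^{\eta}_{f} \cdot \bd{v} = 0,
\ \bd{v}|_{\partial\Omega} = \bd{0}\}, \qquad
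Q^{\eta} = \{W \in Q : \bd{v} \in V^{\eta}_{f}\}.
\end{equation*}
The spaces $V^{0}_{f}$ and $Q^{0}$, which correspond to $\bd{\eta} = \bd{0}$,
involve the ordinary divergence.

We sort the terms of the weak formulation by their role in the energy balance.
The \textbf{inertial}, \textbf{elastic} and \textbf{viscoelastic} forms are
\begin{align*}
(U, W)_{\eta} &= \int_{\Omega_{f}} \J^{\eta}_{f}\,\bd{u} \cdot \bd{v}
+ \rho_{b}\int_{\Omega_{b}} \bd{\xi} \cdot \bd{\psi} + c_{0}\int_{\Omega_{b}} pr, \\
a_{j}(\bd{\eta}, \bd{\psi}) &= 2\mu_{j}\int_{\Omega_{b}} \bd{D}(\bd{\eta}) : \bd{D}(\bd{\psi})
+ \lambda_{j}\int_{\Omega_{b}} (\nabla \cdot \bd{\eta})(\nabla \cdot \bd{\psi}),
\qquad j \in \{e, v\},
\end{align*}
with $a_{v} \equiv 0$ in the poroelastic case. The \textbf{dissipation} is
\begin{align*}
d^{\eta}(U, W) &= 2\nu\int_{\Omega_{f}} \J^{\eta}_{f}\,
\bd{D}^{\eta}_{f}(\bd{u}) : \bd{D}^{\eta}_{f}(\bd{v}) + a_{v}(\bd{\xi}, \bd{\psi})
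+ \kappa\int_{\Omega_{b}} \J^{\eta}_{b}\,\nabla^{\eta}_{b}p \cdot \nabla^{\eta}_{b}r \\
&\quad + \beta\int_{\Gamma} (\mathcal{S}^{\eta})^{-1}
\big((\bd{\xi}^{\delta} - \bd{u}) \cdot \bd{\tau}^{\eta}\big)
\big((\bd{\psi}^{\delta} - \bd{v}) \cdot \bd{\tau}^{\eta}\big).
\end{align*}
The \textbf{pressure coupling} is
\begin{align*}
c^{\eta}(U, W) &= \int_{\Gamma} \big[p(\bd{v} - \bd{\psi}^{\delta})
- r(\bd{u} - \bd{\xi}^{\delta})\big] \cdot \bd{n}^{\eta} \\
&\quad - \alpha\int_{\Omega_{b}} \J^{\eta}_{b}
\big(p\,\nabla^{\eta}_{b} \cdot \bd{\psi}^{\delta}
+ \bd{\xi}^{\delta} \cdot \nabla^{\eta}_{b}r\big)
- \alpha\int_{\Gamma} r\,\bd{\xi}^{\delta} \cdot \bd{n}^{\eta}.
\end{align*}
The \textbf{convection}, which is quadratic in $U$, is
\begin{align*}
b^{\eta}(U; W) &= \frac{1}{2}\int_{\Omega_{f}} \J^{\eta}_{f}
\Big[\big((\bd{u} - L\bd{\xi}) \cdot \nabla^{\eta}_{f}\big)\bd{u} \cdot \bd{v}
- \big((\bd{u} - L\bd{\xi}) \cdot \nabla^{\eta}_{f}\big)\bd{v} \cdot \bd{u}\Big] \\
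&\quad + \frac{1}{2}\int_{\Gamma} \big[(\bd{u} \cdot \bd{v})(\bd{u} - \bd{\xi}^{\delta})
- |\bd{u}|^{2}(\bd{v} - \bd{\psi}^{\delta})\big] \cdot \bd{n}^{\eta}.
\end{align*}
Finally, we set
\begin{equation*}
\A^{\eta}(U; W) = a_{e}(\bd{\eta}, \bd{\psi}) + d^{\eta}(U, W)
+ c^{\eta}(U, W) + b^{\eta}(U; W).
\end{equation*}
Given initial data $\bd{u}_{0}, \bd{\eta}_{0}, \bd{\xi}_{0}, p_{0}$, with
$\bd{u}_{0}$ defined on $\Omega_{f}(0)$, we write
$U_{0} = (\bd{u}_{0} \circ \bd{\Phi}^{\eta_{0}}_{f}, \bd{\xi}_{0}, p_{0})$.

\begin{definition}\label{solution}
A triple $(\bd{u}, \bd{\eta}, p)$ is a \textbf{regularized interface weak
solution} on $[0, T]$ if the following hold with
$U = (\bd{u}, \partial_{t}\bd{\eta}, p)$.
\begin{itemize}
\item $\bd{\eta} \in L^{\infty}(0, T; H^{1}(\Omega_{b})) \cap
W^{1, \infty}(0, T; L^{2}(\Omega_{b}))$, $\bd{\eta}(0) = \bd{\eta}_{0}$, and
$\bd{\eta}(t)$ is nondegenerate for all $t \in [0, T]$.
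\item $U \in L^{\infty}(0, T; H) \cap L^{2}(0, T; V)$, and
$\bd{u}(t) \in V^{\eta(t)}_{f}$ for almost every $t$.
\item For every $W \in C^{1}_{c}([0, T); Q)$ with $W(t) \in Q^{\eta(t)}$ for all $t$,
\begin{equation}\label{weakform}
\int_{0}^{T} \Big[-(U, \partial_{t}W)_{\eta}
- \frac{1}{2}\int_{\Omega_{f}} (\partial_{t}\J^{\eta}_{f})\,\bd{u} \cdot \bd{v}
+ \A^{\eta}(U; W)\Big]\,dt = (U_{0}, W(0))_{\eta_{0}}.
\end{equation}
\end{itemize}
\end{definition}

\begin{remark}\label{conventions}
This is \cite[Definition 4.3]{KCM} with its terms regrouped. The symbols
$\hat{\bd{w}}^{\eta}$, $\hat{\bd{n}}^{\omega}$, $\hat{\bd{\tau}}^{\omega}$ in that
definition refer to the regularized geometry, and are our $L\bd{\xi}$,
$\bd{n}^{\eta}$, $\bd{\tau}^{\eta}$. The explicit formula for the normal in
\cite[Section 3.3]{KCM} gives $+\bd{n}^{\eta}_{b}$, whereas the integrations by
parts in \cite[Sections 3.1 and 4.3]{KCM} use $-\bd{n}^{\eta}_{b}$. We prove
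existence for both signs, so that either reading is covered.
\end{remark}

\subsection{Main result and proof strategy}

We denote the energy by
$\En(\bd{\eta}, U) = \frac{1}{2}(U, U)_{\eta} + \frac{1}{2}a_{e}(\bd{\eta}, \bd{\eta})$,
and put $\En_{0} = \En(\bd{\eta}_{0}, U_{0})$.

\begin{theorem}\label{main}
Let $\delta > 0$, and let the medium be poroelastic or poroviscoelastic. Let
$\bd{\eta}_{0} \in H^{1}(\Omega_{b})$ be nondegenerate, and let
$\bd{u}_{0} \in L^{2}(\Omega_{f}(0))$ and
$\bd{\xi}_{0}, p_{0} \in L^{2}(\Omega_{b})$. Then there exist $T > 0$ and a
regularized interface weak solution on $[0, T]$ with these data. For the
orientation $\bd{n}^{\eta} = -\bd{n}^{\eta}_{b}$, it satisfies
\begin{equation}\label{energyineq}
\En(\bd{\eta}(t), U(t)) + \int_{0}^{t} d^{\eta}(U, U)\,ds \le \En_{0},
\qquad 0 \le t \le T.
\end{equation}
\end{theorem}

The hypotheses of \cite[Theorem 4.1]{KCM} include positive lower bounds for both
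initial Jacobians, so Theorem \ref{main} contains that result. The other
geometric hypotheses made there follow from nondegeneracy. The divergence and
boundary conditions imposed there on $\bd{u}_{0}$ are not needed for existence,
because \eqref{weakform} involves only the inner products of $U_{0}$ with
elements of $Q^{\eta_{0}}$.

We first find a ball in $L^{2}(\Omega_{b})$ on which the forms obey uniform
bounds (Proposition \ref{geometry}). We then solve the Galerkin system inside
this ball (Proposition \ref{galerkin}), extract a convergent subsequence
(Proposition \ref{compactness}), and verify \eqref{weakform}.

\section{The approximate problem}\label{approx}

Constants denoted by $C$ may depend on $\delta$, the coefficients and the initial
data, but never on the Galerkin dimension $N$. We use Korn's inequality
\cite{Nitsche}: on a bounded Lipschitz domain $G$,
\begin{equation}\label{korn}
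\|\bd{v}\|_{H^{1}(G)} \le C_{G}\big(\|\bd{D}(\bd{v})\|_{L^{2}(G)}
+ \|\bd{v}\|_{L^{2}(G)}\big), \qquad \bd{v} \in H^{1}(G).
\end{equation}

\subsection{Uniform geometric bounds}

For nondegenerate $\bd{\eta}$, define the \textbf{Piola transform} of a triple by
\begin{equation*}
P^{\eta}(\bd{z}, \bd{\psi}, r)
= \big((\J^{\eta}_{f})^{-1}\bd{F}^{\eta}_{f}\bd{z},\ \bd{\psi},\ r\big).
\end{equation*}
It multiplies the first component by an invertible matrix of class $C^{1}$, so it
is an automorphism of each of $H$, $V$ and $Q$. By \eqref{piola},
\begin{equation}\label{straighten}
P^{\eta}Q^{0} = Q^{\eta}.
\end{equation}

\begin{proposition}\label{geometry}
There is $R > 0$ such that all elements of the ball
$B = \{\bd{\eta} : \|\bd{\eta} - \bd{\eta}_{0}\|_{L^{2}(\Omega_{b})} < R\}$ are
nondegenerate, and the following hold.
\begin{enumerate}
\item[(a)] The coefficients $(\bd{F}^{\eta}_{i})^{\pm 1}, (\J^{\eta}_{i})^{\pm 1}
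\in C^{1}(\overline{\Omega}_{i})$ and $\bd{\tau}^{\eta}, \bd{n}^{\eta},
(\mathcal{S}^{\eta})^{-1} \in C(\Gamma)$ are smooth, bounded and Lipschitz
functions of $\bd{\eta} \in B$. The same is true of $(P^{\eta})^{\pm 1}$ as
operators on $H$, $V$ and $Q$, and of $d^{\eta}$ and $c^{\eta}$ as bounded
bilinear forms on $V$. The norms $(U, U)_{\eta}^{1/2}$ are uniformly equivalent
to $\|U\|_{H}$.
\item[(b)] For $\bd{\eta} \in B \cap H^{1}(\Omega_{b})$, $U \in V$ and $W \in Q$,
\begin{gather}
|\A^{\eta}(U; W)| \le C\big(1 + \|\bd{\eta}\|_{H^{1}(\Omega_{b})}
+ \|U\|_{V}^{2}\big)\|W\|_{Q}, \label{bounded} \\
\|U\|_{V}^{2} \le C\big(d^{\eta}(U, U) + \|U\|_{H}^{2}\big). \label{coercive}
\end{gather}
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{smoothing}, $\bd{\eta} \mapsto \bd{F}^{\eta}_{i}$ is a continuous affine
map from $L^{2}$ to $C^{1}$. For small $R$, the matrices $\bd{F}^{\eta}_{i}(\bd{x})$
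with $\bd{\eta} \in B$ therefore stay in a compact set of matrices with positive
determinant. Each listed coefficient is a smooth function of such a matrix and of
$\bd{x}$. This proves (a). For the statement on $d^{\eta}$ and $c^{\eta}$, we also
use the trace theorem and \eqref{smoothing}, noting that outside of $a_{v}$ the
fields $\bd{\xi}$ and $\bd{\psi}$ occur only in mollified form.

The space $H^{1}(\Omega_{f})$ maps boundedly into $L^{4}(\Omega_{f})$ and
$L^{4}(\Gamma)$. H\"{o}lder's inequality and \eqref{smoothing} thus give
$|b^{\eta}(U; W)| \le C\|U\|_{V}^{2}\|W\|_{Q}$, and \eqref{bounded} follows from (a).

For \eqref{coercive}, apply \eqref{korn} on the single $C^{2}$ domain
$\Omega_{f}(0)$ and pull back by $\bd{\Phi}^{\eta_{0}}_{f}$. With norms over
$\Omega_{f}$, the Lipschitz bound in (a) gives
\begin{equation*}
\|\bd{u}\|_{H^{1}}
\le C\big(\|\bd{D}^{\eta_{0}}_{f}(\bd{u})\|_{L^{2}} + \|\bd{u}\|_{L^{2}}\big)
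\le C\big(\|\bd{D}^{\eta}_{f}(\bd{u})\|_{L^{2}} + \|\bd{u}\|_{L^{2}}\big)
+ C'R\|\bd{u}\|_{H^{1}}.
\end{equation*}
Decreasing $R$ does not increase the constants, so we may assume $C'R \le 1/2$ and
absorb the last term. The pressure is controlled because
$|\nabla p| \le C|\nabla^{\eta}_{b}p|$. In the poroviscoelastic case,
$\|\bd{\xi}\|_{H^{1}}$ is controlled by \eqref{korn} on $\Omega_{b}$.
\end{proof}

\subsection{The Galerkin scheme and uniform estimates}

Let $e_{k} = (\bd{z}_{k}, \bd{\psi}_{k}, r_{k})$, $k \ge 1$, be any orthonormal
basis of the closed subspace $Q^{0}$ of $Q$, and let $Q_{N}$ be the span of
$e_{1}, \dots, e_{N}$. We look for a curve $y(t) \in \R^{N}$ and set
\begin{equation*}
\bd{\eta}_{N} = \bd{\eta}_{0} + \sum_{k = 1}^{N} y_{k}\bd{\psi}_{k}, \qquad
U_{N} = (\bd{u}_{N}, \bd{\xi}_{N}, p_{N}) = \sum_{k = 1}^{N} y_{k}'\,P^{\eta_{N}}e_{k}.
\end{equation*}
Then $\bd{\xi}_{N} = \partial_{t}\bd{\eta}_{N}$, and $U_{N} \in Q^{\eta_{N}}$ by
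\eqref{straighten}. The \textbf{Galerkin system} requires that, at each time and
for all $W \in P^{\eta_{N}}Q_{N}$,
\begin{equation}\label{ode}
(\partial_{t}U_{N}, W)_{\eta_{N}}
+ \frac{1}{2}\int_{\Omega_{f}} (\partial_{t}\J^{\eta_{N}}_{f})\,\bd{u}_{N} \cdot \bd{v}
+ \A^{\eta_{N}}(U_{N}; W) = 0.
\end{equation}
We take $y(0) = 0$, and choose $y'(0)$ so that $U_{N}(0)$ is the projection of
$U_{0}$ onto $P^{\eta_{0}}Q_{N}$ that is orthogonal for $(\cdot, \cdot)_{\eta_{0}}$.

\begin{proposition}\label{galerkin}
There is $T > 0$, independent of $N$, such that the Galerkin system has a smooth
solution $y$ on $[0, T]$. It satisfies
$\|\bd{\eta}_{N}(t) - \bd{\eta}_{0}\|_{L^{2}(\Omega_{b})} \le R/2$ and
\begin{equation}\label{uniform}
\sup_{0 \le t \le T}\big(\|\bd{\eta}_{N}(t)\|_{H^{1}(\Omega_{b})} + \|U_{N}(t)\|_{H}\big)
+ \int_{0}^{T} \|U_{N}\|_{V}^{2}\,dt \le C.
\end{equation}
\end{proposition}

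\begin{proof}
\textbf{Local existence.} Taking $W = P^{\eta_{N}}e_{j}$ puts \eqref{ode} in the form
\begin{equation*}
M(y)y'' = G(y, y'), \qquad
M_{jk}(y) = (P^{\eta_{N}}e_{k}, P^{\eta_{N}}e_{j})_{\eta_{N}}.
\end{equation*}
By Proposition \ref{geometry}(a), $M$ and $G$ are smooth on the open set
$\mathcal{O} = \{(y, y') \in \R^{2N} : \bd{\eta}_{N} \in B\}$. The matrix $M$ is
invertible, being the Gram matrix of linearly independent vectors. Hence there is
a maximal solution, defined on an interval $[0, T_{N})$.

\medskip
\noindent \textbf{Energy estimate.} Both integrands of $b^{\eta}(U; U)$ vanish,
and so does the first integrand of $c^{\eta}(U, U)$. The volume integrand of
$c^{\eta}(U, U)$ is $\J^{\eta}_{b}\nabla^{\eta}_{b} \cdot (p\,\bd{\xi}^{\delta})$.
By \eqref{piola} and the divergence theorem, its integral is
$\int_{\Gamma} p\,\bd{\xi}^{\delta} \cdot \bd{n}^{\eta}_{b}$. Taking $W = U_{N}$ in
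\eqref{ode} and writing $\En_{N} = \En(\bd{\eta}_{N}, U_{N})$, we therefore get
\begin{equation}\label{energyN}
\En_{N}' + d^{\eta_{N}}(U_{N}, U_{N})
= \alpha\int_{\Gamma} p_{N}\,\bd{\xi}_{N}^{\delta} \cdot
(\bd{n}^{\eta_{N}}_{b} + \bd{n}^{\eta_{N}}), \qquad \En_{N}(0) \le \En_{0}.
\end{equation}
The right-hand side of the identity is zero if $\bd{n}^{\eta} = -\bd{n}^{\eta}_{b}$.
For either sign, by \eqref{smoothing}, the trace theorem, \eqref{coercive} and
Young's inequality, it is at most
\begin{equation*}
C\|U_{N}\|_{V}\|U_{N}\|_{H} \le \tfrac{1}{2}d^{\eta_{N}}(U_{N}, U_{N}) + C_{1}\En_{N},
\end{equation*}
with $C_{1}$ independent of $N$. Gronwall's inequality gives
\begin{equation}\label{gronwall}
\En_{N}(t) + \frac{1}{2}\int_{0}^{t} d^{\eta_{N}}(U_{N}, U_{N})\,ds
\le e^{C_{1}t}\En_{0}, \qquad 0 \le t < T_{N}.
\end{equation}

\noindent \textbf{A common time of existence.} Choose $T \in (0, 1]$ with
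$T(2e^{C_{1}}\En_{0}/\rho_{b})^{1/2} \le R/2$. For $t < T_{N}$ with $t \le T$,
\eqref{gronwall} gives
\begin{equation*}
\|\bd{\eta}_{N}(t) - \bd{\eta}_{0}\|_{L^{2}(\Omega_{b})}
\le \int_{0}^{t} \|\bd{\xi}_{N}\|_{L^{2}(\Omega_{b})}\,ds \le R/2.
\end{equation*}
It also bounds $\sum_{k} y_{k}'e_{k} = (P^{\eta_{N}})^{-1}U_{N}$ in $H$, and hence,
for fixed $N$, it bounds $y'$ and $y$. So $(y, y')$ stays in a compact subset of
$\mathcal{O}$ for these $t$, which forces $T_{N} > T$. Finally, \eqref{uniform}
follows from \eqref{gronwall}, \eqref{coercive}, and \eqref{korn} on $\Omega_{b}$.
\end{proof}

We will use \eqref{ode} with time-dependent test functions. If
$Z \in H^{1}(0, T; Q_{N})$ and $W = P^{\eta_{N}}Z$, then the product rule and
\eqref{ode} give, for almost every $t$,
\begin{equation}\label{moment}
\frac{d}{dt}(U_{N}, W)_{\eta_{N}} = (U_{N}, \partial_{t}W)_{\eta_{N}}
+ \frac{1}{2}\int_{\Omega_{f}} (\partial_{t}\J^{\eta_{N}}_{f})\,\bd{u}_{N} \cdot \bd{v}
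- \A^{\eta_{N}}(U_{N}; W).
\end{equation}

\section{Passage to the limit as $N \to \infty$}\label{limit}

\subsection{Compactness arguments}

\begin{proposition}\label{compactness}
There are $\bd{\eta}$ and $U = (\bd{u}, \bd{\xi}, p)$, with
$\bd{\xi} = \partial_{t}\bd{\eta}$, which satisfy the first two conditions of
Definition \ref{solution} and for which, along a subsequence:
\begin{enumerate}
\item[(i)] $\bd{\eta}_{N} \to \bd{\eta}$ in $C([0, T]; L^{2}(\Omega_{b}))$, and
$\bd{\eta}_{N}(t) \rightharpoonup \bd{\eta}(t)$ in $H^{1}(\Omega_{b})$ for every $t$;
\item[(ii)] $U_{N}(t) \rightharpoonup U(t)$ in $H$ for every $t$, and
$U_{N} \rightharpoonup U$ in $L^{2}(0, T; V)$;
\item[(iii)] $\bd{\xi}_{N}^{\delta} \to \bd{\xi}^{\delta}$ in
$L^{2}(0, T; C^{1}(\overline{\Omega}_{b}))$, and $L\bd{\xi}_{N} \to L\bd{\xi}$ in
$L^{2}(0, T; C^{1}(\overline{\Omega}_{f}))$;
\item[(iv)] $\bd{u}_{N} \to \bd{u}$ in $L^{2}(0, T; L^{4}(\Omega_{f}))$, and
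$\bd{u}_{N}|_{\Gamma} \to \bd{u}|_{\Gamma}$ in $L^{2}(0, T; L^{4}(\Gamma))$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{The displacement.} By \eqref{uniform}, the $\bd{\eta}_{N}$ are bounded in
$H^{1}(\Omega_{b})$ and uniformly Lipschitz in time with values in
$L^{2}(\Omega_{b})$. The theorems of Rellich and Arzel\`{a}-Ascoli give (i). The
limit inherits both bounds, $\bd{\eta}(0) = \bd{\eta}_{0}$, and
$\bd{\eta}(t) \in B$. All the objects in Proposition \ref{geometry}(a), evaluated
at $\bd{\eta}_{N}(t)$, now converge in norm, uniformly in $t$.

\medskip
\noindent \textbf{Weak convergence at every time.} For $N \ge k$, consider the moments
\begin{equation*}
m_{N, k}(t) = \big(U_{N}(t), P^{\eta_{N}(t)}e_{k}\big)_{\eta_{N}(t)}.
\end{equation*}
By Proposition \ref{geometry}(a), the norms of $\partial_{t}P^{\eta_{N}}$ and
$\partial_{t}\J^{\eta_{N}}_{f}$ are at most $C\|\bd{\xi}_{N}\|_{L^{2}} \le C$. So
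\eqref{moment} with $Z = e_{k}$, together with \eqref{bounded} and
\eqref{uniform}, gives
\begin{equation*}
|m_{N, k}| \le C, \qquad
\int_{0}^{T} |m_{N, k}'|\,dt \le C\int_{0}^{T} \big(1 + \|U_{N}\|_{V}^{2}\big)\,dt \le C.
\end{equation*}
Helly's theorem states that a uniformly bounded sequence of real functions on
$[0, T]$ with uniformly bounded variation has a subsequence converging at every
point. After a diagonal extraction, $m_{N, k}(t)$ has a limit $m_{k}(t)$ for every
$k$ and every $t$.

Fix $t$, and let $H_{t}$ be the closed span in $H$ of the vectors
$P^{\eta(t)}e_{k}$. Let $U^{*}$ be the weak limit in $H$ of any subsequence of
$U_{N}(t)$. The vectors $P^{\eta(t)}(P^{\eta_{N}(t)})^{-1}U_{N}(t)$ lie in $H_{t}$
and differ from $U_{N}(t)$ by $o(1)$ in norm. Hence
\begin{equation*}
U^{*} \in H_{t}, \qquad
\big(U^{*}, P^{\eta(t)}e_{k}\big)_{\eta(t)} = m_{k}(t) \quad \text{for all } k.
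\end{equation*}
These conditions determine $U^{*}$. So the bounded sequence $U_{N}(t)$ converges
weakly, with no further extraction, to a limit $U(t)$. By dominated convergence,
$U_{N} \rightharpoonup U$ in $L^{2}(0, T; H)$. With \eqref{uniform}, this gives
(ii) and $U \in L^{\infty}(0, T; H)$.

The relation $\bd{\xi}_{N} = \partial_{t}\bd{\eta}_{N}$ passes to the limit. Also,
$(P^{\eta_{N}})^{-1}U_{N} \rightharpoonup (P^{\eta})^{-1}U$ in $L^{2}(0, T; V)$,
and the first components of this sequence lie in the closed subspace
$L^{2}(0, T; V^{0}_{f})$. By \eqref{piola}, $\bd{u}(t) \in V^{\eta(t)}_{f}$ for
almost every $t$.

\medskip
\noindent \textbf{Strong convergence.} Let $K$ be a compact linear operator from
$H$ to a Banach space $Y$. By (ii), $KU_{N}(t) \to KU(t)$ for every $t$. By
\eqref{uniform} and dominated convergence, $KU_{N} \to KU$ in $L^{2}(0, T; Y)$.
The two operators in \eqref{smoothing} give (iii). The compact embedding
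$L^{2}(\Omega_{f}) \subset H^{-1}(\Omega_{f})$ gives $\bd{u}_{N} \to \bd{u}$ in
$L^{2}(0, T; H^{-1}(\Omega_{f}))$.

Write $|\bd{v}|_{4} = \|\bd{v}\|_{L^{4}(\Omega_{f})} + \|\bd{v}\|_{L^{4}(\Gamma)}$.
For each $\epsilon > 0$ there is $C_{\epsilon}$ such that
\begin{equation}\label{ehrling}
|\bd{v}|_{4} \le \epsilon\|\bd{v}\|_{H^{1}(\Omega_{f})}
+ C_{\epsilon}\|\bd{v}\|_{H^{-1}(\Omega_{f})}, \qquad \bd{v} \in H^{1}(\Omega_{f}).
\end{equation}
Otherwise, some sequence of unit vectors $\bd{v}_{j}$ in $H^{1}$ would satisfy
$|\bd{v}_{j}|_{4} > \epsilon + j\|\bd{v}_{j}\|_{H^{-1}}$. It would tend to zero in
$H^{-1}$, hence weakly in $H^{1}$. This contradicts the compactness of the
embedding into $L^{4}(\Omega_{f})$ and of the trace into $L^{4}(\Gamma)$. Applying
\eqref{ehrling} to $\bd{u}_{N} - \bd{u}$ and using \eqref{uniform}, we find
$\limsup_{N}\int_{0}^{T} |\bd{u}_{N} - \bd{u}|_{4}^{2}\,dt \le C\epsilon^{2}$. Since
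$\epsilon$ is arbitrary, (iv) follows.
\end{proof}

\subsection{Convergence of test functions and proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to verify \eqref{weakform} and \eqref{energyineq} for the limit in
Proposition \ref{compactness}. Since
$\partial_{t}\bd{F}^{\eta_{N}}_{f} = \nabla L\bd{\xi}_{N}$, statements (i) and (iii)
and the chain rule show that
\begin{equation}\label{timederivatives}
\partial_{t}\J^{\eta_{N}}_{f} \to \partial_{t}\J^{\eta}_{f}, \qquad
\partial_{t}\big(\bd{F}^{\eta_{N}}_{f}/\J^{\eta_{N}}_{f}\big)
\to \partial_{t}\big(\bd{F}^{\eta}_{f}/\J^{\eta}_{f}\big)
\qquad \text{in } L^{2}(0, T; C(\overline{\Omega}_{f})).
\end{equation}

\noindent \textbf{Test functions.} Let $W$ be any test function in Definition
\ref{solution}, and put $Z = (P^{\eta})^{-1}W$. By \eqref{straighten} and
Proposition \ref{geometry}(a), $Z$ is Lipschitz in time with values in $Q^{0}$. So
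$Z \in H^{1}(0, T; Q^{0})$, and $Z(T) = 0$. Let $\Pi_{N}$ be the orthogonal
projection of $Q^{0}$ onto $Q_{N}$, and define
\begin{equation*}
W_{N} = (\bd{v}_{N}, \tilde{\bd{\psi}}_{N}, \tilde{r}_{N}) = P^{\eta_{N}}\Pi_{N}Z.
\end{equation*}
By dominated convergence, $\Pi_{N}Z \to Z$ in $H^{1}(0, T; Q^{0})$, and hence in
$C([0, T]; Q^{0})$. Together with \eqref{timederivatives}, this gives
\begin{equation}\label{tests}
W_{N} \to W \ \text{ in } C([0, T]; Q), \qquad
\partial_{t}W_{N} \to \partial_{t}W \ \text{ in } L^{2}(0, T; H).
\end{equation}
We have $W_{N}(T) = 0$, and
$(U_{N}(0), W_{N}(0))_{\eta_{0}} = (U_{0}, W_{N}(0))_{\eta_{0}}$ by the choice of
$U_{N}(0)$. Integrating \eqref{moment} over $[0, T]$ therefore yields exactly
\eqref{weakform} for $(\bd{\eta}_{N}, U_{N}, W_{N})$. We pass to the limit in each
term, recalling that the coefficients in Proposition \ref{geometry}(a) converge
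uniformly.
\begin{itemize}
\item \textbf{Linear terms.} The initial term converges by \eqref{tests}. The
inertial term and the terms $d$ and $c$ converge by (ii) and \eqref{tests}. The
elastic term converges by (i), \eqref{tests} and dominated convergence.
\item \textbf{The term with $\partial_{t}\J_{f}$.} This converges by
\eqref{timederivatives}, (iv) and \eqref{tests}.
\item \textbf{Convection in $\Omega_{f}$.} By (iii) and (iv), both $\bd{u}_{N}$ and
$\bd{u}_{N} - L\bd{\xi}_{N}$ converge in $L^{2}(0, T; L^{4}(\Omega_{f}))$. In the
first summand, $\bd{v}_{N} \otimes (\bd{u}_{N} - L\bd{\xi}_{N})$ converges strongly
and $\nabla\bd{u}_{N}$ converges weakly in $L^{2}(0, T; L^{2}(\Omega_{f}))$. In the
second, $\bd{u}_{N} \otimes (\bd{u}_{N} - L\bd{\xi}_{N})$ converges in
$L^{1}(0, T; L^{2}(\Omega_{f}))$ and $\nabla\bd{v}_{N}$ converges in
$C([0, T]; L^{2}(\Omega_{f}))$.
\item \textbf{Convection on $\Gamma$.} By (iii) and (iv), the products
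$\bd{u}_{N} \otimes \bd{u}_{N}$ and $\bd{u}_{N} \otimes \bd{\xi}_{N}^{\delta}$
converge in $L^{1}(0, T; L^{2}(\Gamma))$. They are paired with $\bd{v}_{N}$ and
$\tilde{\bd{\psi}}_{N}^{\delta}$, which converge in $C([0, T]; L^{2}(\Gamma))$.
\end{itemize}
This proves \eqref{weakform}.

\medskip
\noindent \textbf{Energy inequality.} If $\bd{n}^{\eta} = -\bd{n}^{\eta}_{b}$, then
integrating \eqref{energyN} gives \eqref{energyineq} for $(\bd{\eta}_{N}, U_{N})$.
By \eqref{uniform}, replacing $(\cdot, \cdot)_{\eta_{N}}$ and $d^{\eta_{N}}$ with
$(\cdot, \cdot)_{\eta}$ and $d^{\eta}$ changes the left-hand side by $o(1)$. What
remains is a sum of bounded nonnegative quadratic forms in
$\bd{\eta}_{N}(t) \in H^{1}(\Omega_{b})$, $U_{N}(t) \in H$ and
$U_{N} \in L^{2}(0, t; V)$. Such forms are weakly lower semicontinuous, so (i) and
(ii) give \eqref{energyineq}.
\end{proof}

\section{Conclusions}\label{conclusions}

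We have obtained the existence theorem of \cite{KCM} as the limit of a single
Galerkin approximation. In \cite{KCM}, the plate serves to separate the update of
the geometry from the update of the other unknowns. In a system of ordinary
differential equations no such separation is needed: the geometry depends on the
position $y$, the velocities are linear in $y'$, and the energy identity holds
exactly. The poroelastic and poroviscoelastic cases differ only in the choice of
the space $V$.

The regularization enters only through \eqref{smoothing}. The constant there
blows up as $\delta \to 0$, so the time of existence may depend on $\delta$, as it
does in \cite{KCM}. We make no claim about the limit $\delta \to 0$ or about
uniqueness.

\section{Appendix}

We show that positivity of the two Jacobians excludes self-contact and contact
with the wall. More general results of this kind are due to Ball \cite{Ball}. The
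local step below is the idea of Clarke's inverse function theorem \cite{Clarke}.

\begin{proposition}\label{injective}
Let $\bd{\eta}$ be nondegenerate. Define $\bd{\Phi}: \R^{2} \to \R^{2}$ to be
$\bd{\Phi}^{\eta}_{b}$ on $\overline{\Omega}_{b}$, $\bd{\Phi}^{\eta}_{f}$ on
$\overline{\Omega}_{f}$, and the identity outside $\Omega$. Then $\bd{\Phi}$ is a
homeomorphism of $\R^{2}$, and $\bd{\Phi}(\Omega) = \Omega$.
\end{proposition}

\begin{proof}
The pieces agree on the circles $\Gamma$ and $\partial\Omega$, so $\bd{\Phi}$ is
continuous. Away from these circles it is locally injective by the inverse
function theorem. At a point $\bd{x}_{0}$ of either circle, the two one-sided
gradients agree on the tangent vector, so their difference has rank at most one.
The determinant is therefore affine on the segment joining them, and hence
positive on it. Choose a closed convex neighborhood $\mathcal{K}$ of this segment
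consisting of invertible matrices, and a disc around $\bd{x}_{0}$ in which
$\nabla\bd{\Phi} \in \mathcal{K}$ off the circle. A line meets the circle at most
twice. So for distinct $\bd{x}, \bd{x}'$ in the disc,
\begin{equation*}
\bd{\Phi}(\bd{x}) - \bd{\Phi}(\bd{x}')
= \Big(\int_{0}^{1} \nabla\bd{\Phi}\big(\bd{x}' + s(\bd{x} - \bd{x}')\big)\,ds\Big)
(\bd{x} - \bd{x}') \ne \bd{0},
\end{equation*}
because the integral lies in $\mathcal{K}$.

By invariance of domain, $\bd{\Phi}$ is a local homeomorphism. It is proper, since
it is the identity outside $\Omega$. It is thus a covering map of the simply
connected plane, and so a homeomorphism. As it fixes every point outside $\Omega$,
it maps $\Omega$ onto itself.
\end{proof}

\end{document}
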